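\documentclass[a4paper,12pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithmic}
\usepackage{algorithm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\u{{\mathbf{u}}}
\def\v{{\mathbf{v}}}
\def\w{{\mathbf{w}}}
\def\q{{\mathbf{q}}}
\def\x{{\mathbf{x}}}
\def\A{{\mathbf{A}}}
\def\B{{\mathbf{B}}}
\def\C{{\mathbf{C}}}
\def\D{{\mathbf{D}}}
\def\E{{\mathbf{E}}}
\def\F{{\mathbf{F}}}
\def\G{{\mathbf{G}}}
\def\H{{\mathbf{H}}}
\def\I{{\mathbf{I}}}
\def\M{{\mathbf{M}}}
\def\P{{\mathbf{P}}}
\def\Q{{\mathbf{Q}}}
\def\R{{\mathbf{R}}}
\def\bS{{\mathbf{S}}}
\def\U{{\mathbf{U}}}
\def\W{{\mathbf{W}}}
\def\X{{\mathbf{X}}}
\def\Y{{\mathbf{Y}}}
\def\Z{{\mathbf{Z}}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mS}{\mathcal{S}}
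\newcommand{\mbS}{\mathbb{S}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{Linear Convergence of a Multiscale Frank-Wolfe Method over the Spectrahedron under Quadratic Growth Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Frank-Wolfe-type methods over the spectrahedron that compute only extreme eigenvectors and make updates of rank at most two. Garber \cite{garber2026linear} recently proved a global linear rate for such a method. It requires quadratic growth and a common rank for all optimal solutions, and it degrades in proportion to the size of the gradient and to the inverse of the smallest positive eigenvalue of the solutions. We remove the rank assumption and both dependencies. Our method is deterministic and parameter-free. Under quadratic growth it reaches error $\epsilon$ in $O((r^*+\beta/\alpha)\log(\beta/\epsilon))$ iterations, where $r^*$ is the largest rank of a solution and $\beta/\alpha$ is the condition number in the nuclear norm. If the solution is unique the term $r^*$ can be dropped. When every eigenvector computation is counted, the bound grows only by the number of dyadic intervals occupied by the spectrum of a solution.
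\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mbS^n$, $n\geq2$, be the space of real symmetric $n\times n$ matrices. This paper is about the problem
\begin{align}\label{eq:problem}
\min_{\X\in\mS^n}f(\X),\qquad \mS^n:=\{\X\in\mbS^n~|~\X\succeq0,~\trace(\X)=1\},
\end{align}
whose feasible set is the spectrahedron. We write $\ip{\cdot}{\cdot}$ for the trace inner product, $\lambda_1(\A)\geq\dots\geq\lambda_n(\A)$ for eigenvalues, and $\A^\dagger$ for the pseudoinverse. The nuclear, Frobenius and spectral norms are $\norm{\cdot}_1$, $\norm{\cdot}_F$ and $\norm{\cdot}_2$; for vectors, $\norm{\cdot}_2$ is Euclidean. The function $f$ is convex and differentiable, and for some $\beta>0$,
\begin{align}\label{eq:smooth}
f(\Y)\leq f(\X)+\ip{\nabla f(\X)}{\Y-\X}+\frac{\beta}{2}\norm{\Y-\X}_1^2\qquad\forall\X,\Y\in\mS^n.
\end{align}
The optimal value is $f^*$, the optimal set is $\mX^*$, and $\dist(\X,\mX^*)$ is the nuclear-norm distance to it. The linear rate needs one assumption.

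\begin{assumption}[quadratic growth]\label{ass:qg}
For some $\alpha>0$ and all $\X\in\mS^n$,
\begin{align}\label{eq:qg}
\dist(\X,\mX^*)^2\leq\frac{2}{\alpha}\left(f(\X)-f^*\right).
\end{align}
\end{assumption}

Working in the nuclear norm loses nothing: Lemma \ref{lem:norms} converts the constants of any other unitarily invariant norm.

The \emph{scale} of a number $x\in(0,1]$ is the $s\in\{1,\frac12,\frac14,\dots\}$ with $s\leq x<2s$. The scales of $\X\in\mS^n$ are the distinct scales of its positive eigenvalues. Our bounds involve
\begin{align*}
r^*:=\max_{\X^*\in\mX^*}\rank(\X^*),\qquad N:=r^*+\frac{\beta}{\alpha},\qquad K:=\max_{\X^*\in\mX^*}\#\{\textrm{scales of }\X^*\}.
\end{align*}
We always have $K\leq r^*$. Also $K\leq2+\log_2\chi$ whenever the ratio between any two positive eigenvalues of a solution is at most $\chi$.

The appeal of the Frank-Wolfe method \cite{frank1956,jaggi2013} for Problem \eqref{eq:problem} is that an iteration costs one extreme eigenvector and a rank-one update, whereas a projection may cost a full eigendecomposition. Its $O(\beta/t)$ rate, however, is not improved by quadratic growth. One remedy is to compute many eigenvectors at once. Block Frank-Wolfe \cite{allen2017} (see \cite{garber2026weak} for the quadratic growth setting) converges linearly with $r\geq r^*$ eigenvectors per iteration, given such an $r$ and the smoothness and growth constants. Spectral Frank-Wolfe \cite{ding2020} and the rank-adaptive method of Qi, Wang and Zhang \cite{qi2026} need less information, but their linear rates assume strict complementarity and begin after a burn-in phase. The linear rate in \cite{liu2026} for semidefinite programs is likewise local and assumes strict complementarity.

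For methods with single eigenvectors and updates of rank at most two, Garber first obtained a linear rate in expectation, under strict complementarity and after a burn-in phase \cite{garber2025randomized}. He then gave a deterministic, parameter-free method with a global rate \cite{garber2026linear}, which is the best result of this kind known to us. To state it, let \eqref{eq:smooth} and \eqref{eq:qg} hold in a unitarily invariant norm $\norm{\cdot}$ with constants $\hat\beta$ and $\hat\alpha$. Let $D$ be the diameter of $\mS^n$ in this norm, and set
\begin{align*}
\kappa:=\sup_{\A\in\mbS^n:\,1\leq\rank(\A)\leq2r^*}\frac{\norm{\A}_F}{\norm{\A}},\qquad
\widetilde G:=\sup_{\X\in\mS^n}\big(\lambda_1(\nabla f(\X))-\lambda_n(\nabla f(\X))\big).
\end{align*}
If \emph{all} solutions have rank $r^*$, and $\lambda^*$ is the smallest positive eigenvalue among them, then the method of \cite{garber2026linear} reduces the error by a constant factor every
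\begin{align}\label{eq:garber}
O\left(1+\frac{r^*\kappa^2(\hat\beta D^2+\widetilde G)}{\hat\alpha\lambda^*}\right)
\end{align}
iterations, each with three eigenvector computations. The common rank is what keeps $\lambda^*$ positive, and even then $1/\lambda^*\geq r^*$ can be arbitrarily large. As observed in \cite{qi2026}, the term $\widetilde G$ also makes \eqref{eq:garber} blow up when a large linear function is added to $f$.

We show that the common rank, the factor $1/\lambda^*$ and the term $\widetilde G$ can all be avoided. Our method is deterministic and needs no problem constants. Under Assumption \ref{ass:qg} alone, for a universal constant $C$ and every $t\geq1$,
\begin{align}\label{eq:intro-rate}
f(\X_t)-f^*\leq\frac{C\beta}{t}\exp\left(-\frac{t}{C(r^*+\beta/\alpha)}\right).
\end{align}
An iteration may compute several eigenvectors, but their total cost under the standard Lanczos bound is essentially that of one Frank-Wolfe oracle call (Section \ref{sec:implementation}). For a comparison in which every eigenvector counts in full, the method has a second mode. In that mode \eqref{eq:intro-rate} holds with $t$ replaced by the number of eigenvector computations and $N=r^*+\beta/\alpha$ replaced by $KN$.

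Up to a universal constant, $KN$ never exceeds \eqref{eq:garber} (Corollary \ref{cor:compare}). In the nuclear norm, the rank now enters $N$ additively instead of multiplying the condition number, and for a unique solution $N=O(1+\beta/\alpha)$. This is the kind of rate known over the simplex, with $\ell_1$ constants, for away-step and greedy two-coordinate methods \cite{gutman2018,ramesh2023}.

Block Frank-Wolfe, with its parameters known, uses $O(r^*\hat\beta/\hat\alpha)$ eigenvectors per constant-factor reduction, with Frobenius constants. Our count $KN$ can exceed this by a factor of order at most $K$, and it can also be far smaller. For example, let $n\geq4$ be even, let $\bS$ be a traceless diagonal matrix with entries $\pm1$, and let $\C\in\mS^n$ have $r$ equal positive eigenvalues. For $f(\X)=\frac12\norm{\X-\C}_F^2+\frac12\ip{\bS}{\X-\C}^2$ we have $KN\leq9r$. The Block Frank-Wolfe bound is of order $rn$, and \eqref{eq:garber} in the nuclear norm is of order at least $r^3$.

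We keep the away steps of \cite{freund2017,garber2025randomized} and the idea, from \cite{garber2026linear}, of rotating a rank-one component of the iterate. The threshold that is halved when no step is found comes from lazy conditional gradients \cite{braun2016}, and estimating $\beta$ by backtracking is standard \cite{pedregosa2020}. Two ingredients are new. The first is a rule that selects the rotation separately at each scale of the iterate and accounts for the curvature that the gradient induces on the boundary of $\mS^n$. The second is an optimality certificate that merges the information from all scales with only a constant-factor loss, by means of the matrix completion theorems of Arveson \cite{arveson1975} and Parrott \cite{parrott1978}.

\subsection{Consequences of Assumption \ref{ass:qg}}

The next lemma relates $N$ to the quantities in \eqref{eq:garber}.

\begin{lemma}[size of $N$]\label{lem:norms}
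\begin{enumerate}
\item[(i)] If \eqref{eq:smooth} and \eqref{eq:qg} hold in a unitarily invariant norm with constants $\hat\beta,\hat\alpha$, then they hold in the nuclear norm with $\beta=\hat\beta D^2/4$ and $\alpha=\hat\alpha/(4r^*\kappa^2)$. Thus $\beta/\alpha=r^*\kappa^2\hat\beta D^2/\hat\alpha$.
\item[(ii)] If in addition all solutions have the same rank $r^*\geq2$, then these constants satisfy $r^*\leq\beta/\alpha$.
\item[(iii)] If Assumption \ref{ass:qg} holds and the solution is unique, then $r^*\leq1+2\beta/\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A traceless $\A\in\mbS^n$ is $\frac12\norm{\A}_1$ times a difference of two points of $\mS^n$. Hence $\norm{\A}\leq\frac D2\norm{\A}_1$, which gives $\beta$. For $\X\in\mS^n$ and $\X^*\in\mX^*$, the negative part $\A_-$ of $\A=\X-\X^*$ has rank at most $r^*$. So
\begin{align*}
\norm{\A}_1=2\norm{\A_-}_1\leq2\sqrt{r^*}\norm{\A_-}_F\leq2\sqrt{r^*}\kappa\norm{\A_-}\leq2\sqrt{r^*}\kappa\norm{\A},
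\end{align*}
which gives $\alpha$.

(ii) In this case all solutions have the same image \cite[Lemma 1]{garber2026linear}. Let $\q$ be a unit vector in it. The rank-one matrix $\Y=\q\q^\top$ is not optimal; let $\X^*$ be a solution nearest to it in $\norm{\cdot}$. One can move from $\X^*$ in both directions $\pm(\Y-\X^*)$, so $\ip{\nabla f(\X^*)}{\Y-\X^*}=0$. Comparing smoothness and growth at $\Y$ gives $\hat\alpha\leq\hat\beta$. A difference of two orthogonal rank-one projections shows that $\kappa D\geq\sqrt2$, and the claim follows from (i).

(iii) Assume $r^*\geq2$ and put $m=\lfloor r^*/2\rfloor$. Let $\q_1,\dots,\q_{2m}$ be orthonormal eigenvectors of $\X^*$ with eigenvalues at least $\varepsilon>0$. Add to $\X^*$, one at a time, the $m$ matrices $\pm\varepsilon(\q_{2i-1}\q_{2i-1}^\top-\q_{2i}\q_{2i}^\top)$. All points obtained are feasible. Choose each sign so that the linear term in \eqref{eq:smooth} is nonpositive. The final point then has error at most $2\beta m\varepsilon^2$. Its distance to $\X^*$ is $2m\varepsilon$, so its error is at least $2\alpha m^2\varepsilon^2$. Thus $m\leq\beta/\alpha$.
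\end{proof}

\subsection{Organization of this paper}
Section \ref{sec:algorithm} describes the method, its implementation (Section \ref{sec:implementation}) and the role of the scales (Section \ref{sec:why}). Section \ref{sec:analysis} contains the main theorem and its proof.

\section{The Algorithm}\label{sec:algorithm}

The method is Algorithm \ref{alg:main}. It runs in one of two modes $p\in\{0,1\}$, which differ only in the weights $\omega_j:=j^p$. Mode $0$ economizes on iterations and mode $1$ on eigenvector computations.

Besides the iterate $\X_t$, the method keeps a target decrease $\tau_t$ and a smoothness estimate $L_t$. When discussing a single iteration we omit the index $t$ and write
\begin{align}\label{eq:params}
\nabla:=\nabla f(\X),\qquad\mu:=\ip{\nabla}{\X},\qquad\sigma:=\sqrt{L\tau},\qquad\eta:=\frac{2\tau}{\sigma}=\frac{2\sigma}{L}.
\end{align}
Initially $\eta=1$, and $\eta$ never increases. Each iteration starts by computing unit vectors $\v_+\in\reals^n$ and $\v_-\in\im(\X)$ with
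\begin{align}\label{eq:vpm}
\v_+^\top\nabla\v_+\leq\lambda_n(\nabla)+\sigma,\qquad
\v_-^\top\nabla\v_-\geq\max_{\v\in\im(\X):\norm{\v}_2=1}\v^\top\nabla\v-\sigma.
\end{align}
Exact extreme eigenvectors qualify. The iteration then looks for a trial point $\Y$ and a required decrease $\delta$, trying three kinds of step in order.

\medskip\noindent\textbf{Frank-Wolfe step:}
If $\mu-\v_+^\top\nabla\v_+\geq\sigma$, take
\begin{align}\label{eq:fw}
\Y:=\X+\eta(\v_+\v_+^\top-\X),\qquad\delta:=\tau.
\end{align}

\medskip\noindent\textbf{Away and drop steps:}
Otherwise, suppose $\v_-^\top\nabla\v_--\mu\geq\sigma$. Then $\rank(\X)\geq2$, so $\bar\eta:=(\v_-^\top\X^\dagger\v_--1)^{-1}$ is positive and finite. Take
\begin{align}\label{eq:away}
\Y:=\X+\min\{\eta,\bar\eta\}(\X-\v_-\v_-^\top),\qquad
\delta:=\begin{cases}\tau&\textrm{if }\eta<\bar\eta,\\0&\textrm{if }\eta\geq\bar\eta.\end{cases}
\end{align}
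The case $\eta\geq\bar\eta$ is a \emph{drop step}.

\medskip\noindent\textbf{Multiscale pairwise step:}
If both tests fail, let $\G:=\nabla-(\mu-2\sigma)\I$. By \eqref{eq:vpm},
\begin{align}\label{eq:G}
\G\succeq0,\qquad\ip{\G}{\X}=2\sigma,\qquad\v^\top\G\v\leq4\sigma~\textrm{ for all unit }\v\in\im(\X).
\end{align}
For a scale $s$ of $\X$, let $\P_s$ be the orthogonal projection onto the span of the eigenvectors of $\X$ with eigenvalue at least $s$. The \emph{mass} of $s$ is the sum of the eigenvalues of $\X$ in $[s,2s)$. List the scales of $\X$ as $s_1,s_2,\dots$ in order of nonincreasing mass. Go through the list, skipping every $j$ with $s_j<\sqrt{\omega_j}\,\eta$. For each remaining $j$, compute a leading unit eigenvector $\w$ of
\begin{align}\label{eq:M}
\M_j:=\G\P_{s_j}\G-\frac{16\omega_j\tau}{s_j}\G,
\end{align}
and stop at the first $j$ for which
\begin{align}\label{eq:test}
\w^\top\M_j\w\geq64\omega_j\sigma^2.
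\end{align}
Here too an approximation suffices. We only require a unit vector $\w$ that satisfies \eqref{eq:test} whenever $\lambda_1(\M_j)\geq128\omega_j\sigma^2$. Once \eqref{eq:test} holds, set
\begin{gather}
\xi:=\norm{\P_{s_j}\G\w}_2,\qquad\u:=\frac{\P_{s_j}\G\w}{\xi},\qquad\gamma:=\frac{1}{\u^\top\X^\dagger\u},\qquad\theta:=\frac{8\omega_j\tau}{\gamma\xi},\nonumber\\
\v:=\frac{\u-\theta\w}{\norm{\u-\theta\w}_2},\qquad\Y:=\X+\gamma(\v\v^\top-\u\u^\top),\qquad\delta:=\omega_j\tau.\label{eq:pw}
\end{gather}
These quantities are well defined. Indeed, \eqref{eq:test} and $\G\succeq0$ give $\xi\geq8\sqrt{\omega_j}\,\sigma$, and $\u\in\im(\P_{s_j})$ gives $\gamma\geq s_j\geq\sqrt{\omega_j}\,\eta$. Hence $\theta\leq\tau/(\eta\sigma)=1/2$.

\medskip\noindent\textbf{Choice of step and parameter updates:}
If no trial point is found, $\tau$ is halved. If the trial point decreases $f$ by at least $\delta$, it is \emph{accepted}. Otherwise $L$ is doubled.

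\begin{algorithm}[H]
\caption{Multiscale Frank-Wolfe over the spectrahedron, mode $p\in\{0,1\}$}\label{alg:main}
\begin{algorithmic}
\STATE $\X_1\gets\x\x^\top$, with $\x$ a leading unit eigenvector of $-\nabla f(\X_0)$ for any $\X_0\in\mS^n$
\STATE $\tau_1\gets\ip{\nabla f(\X_1)}{\X_1}-\lambda_n(\nabla f(\X_1))$, $L_1\gets4\tau_1$; if $\tau_1=0$, return $\X_1$
\FOR{$t=1,2,\dots$}
\STATE compute the quantities \eqref{eq:params} and the vectors \eqref{eq:vpm} at $(\X_t,\tau_t,L_t)$
\IF{$\mu-\v_+^\top\nabla\v_+\geq\sigma$}
\STATE define $(\Y,\delta)$ by \eqref{eq:fw}
\ELSIF{$\v_-^\top\nabla\v_--\mu\geq\sigma$}
\STATE define $(\Y,\delta)$ by \eqref{eq:away}
\ELSE
\STATE find the first $j$ with $s_j\geq\sqrt{\omega_j}\,\eta$ that passes \eqref{eq:test}
\STATE if there is one, define $(\Y,\delta)$ by \eqref{eq:pw}
\ENDIF
\STATE $(\X_{t+1},\tau_{t+1},L_{t+1})\gets\begin{cases}(\X_t,\tau_t/2,L_t)&\textrm{if there is no trial point,}\\(\Y,\tau_t,L_t)&\textrm{if }f(\Y)\leq f(\X_t)-\delta,\\(\X_t,\tau_t,2L_t)&\textrm{otherwise}\end{cases}$
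\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}[feasibility and rank]\label{lem:feasible}
All trial points lie in $\mS^n$. A Frank-Wolfe step raises the rank by at most one, a drop step lowers it by one, and no other step raises it.
\end{lemma}

\begin{proof}
We use the following fact \cite[Lemma 2]{garber2026linear}. If $\X\succeq0$ and $\mathbf{0}\neq\u\in\im(\X)$, then $\X-\lambda\u\u^\top\succeq0$ for $0\leq\lambda\leq(\u^\top\X^\dagger\u)^{-1}$, and at the right endpoint the rank falls by one.

All steps preserve the trace. The step \eqref{eq:fw} is a convex combination because $\eta\leq1$. The step \eqref{eq:away} with step-size $\zeta\leq\bar\eta$ is a positive multiple of $\X-\frac{\zeta}{1+\zeta}\v_-\v_-^\top$, and $\frac{\bar\eta}{1+\bar\eta}=(\v_-^\top\X^\dagger\v_-)^{-1}$. The step \eqref{eq:pw} first lowers the rank by one and then adds a positive semidefinite rank-one matrix.
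\end{proof}

\subsection{Implementation details}\label{sec:implementation}

The updates have the same form as in \cite{garber2026linear}. So a factorization $\X_t=\U_t\bS_t\U_t^\top$, where $\U_t$ has $r_t=\rank(\X_t)$ orthonormal columns, can be maintained as described there, in $O(nr_t)$ memory and $O(nr_t)$ time per step. We additionally diagonalize the $r_t\times r_t$ matrix $\bS_t$, which costs $O(r_t^3)$ by a dense method. This provides the scales and their masses, and allows products with $\P_s$ and $\X^\dagger$ in $O(nr_t)$ time. The vector $\v_-$ is $\U_t$ times a leading eigenvector of $\U_t^\top\nabla\U_t$. A product with $\M_j$ takes two products with the gradient and one with $\P_{s_j}$.

\medskip\noindent\textbf{Cost of testing all scales:}
Large scales need only coarse eigenvectors. Recall that for a positive semidefinite matrix, the Lanczos method with a random start finds a Rayleigh quotient at least $(1-\varepsilon)\lambda_1$ in $O(\varepsilon^{-1/2}\log(n/\pi))$ products, with probability $1-\pi$ \cite{kuczynski1992}. Let $a_j=64\omega_j\sigma^2$ and $b_j=16\omega_j\tau\norm{\G}_2/s_j$. Then $\M_j+b_j\I\succeq0$, and our requirement on $\w$ is met by relative accuracy $\varepsilon_j$ for this matrix, where
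\begin{align*}
\frac{1}{\varepsilon_j}=\frac{2a_j+b_j}{a_j}=2+\frac{\norm{\G}_2}{4Ls_j}.
\end{align*}
The tested scales are distinct powers of two in $[\eta,1]$. Moreover $L\eta=2\sigma$, $\norm{\G}_2\leq\widetilde G+2\sigma$, and $L\leq16\beta$ by Lemma \ref{lem:L} below. Summing a geometric series,
\begin{align*}
\sum_j\varepsilon_j^{-1/2}=O\left(\log\frac2\eta+\sqrt{\frac{\norm{\G}_2}{\sigma}}\right)=O\left(\sqrt{\frac{\widetilde G+\beta}{\sigma}}\right).
\end{align*}
Apart from the term $\beta$, this is the bound for computing the single vector $\v_+$ in \eqref{eq:vpm}. By \eqref{eq:invariant} below, $\sigma$ is never smaller than a constant times the current error. This inexact implementation is randomized, and it uses an upper bound on $\widetilde G$ to fix the number of Lanczos steps.

\subsection{Why are several scales needed?}\label{sec:why}

Consider mode $0$. Let $\q$ be a unit eigenvector of $\X$ with eigenvalue $x\gg\eta$. Suppose that a plane spanned by $\q$ and a vector of $\mathrm{Ker}(\X)$ is invariant under $\G$, and that $\G$ acts on it as $Lx\,\w\w^\top$, where $\norm{\w}_2=1$ and $(\w^\top\q)^2=24\eta^2/x^2$. Thus $\q$ is slightly tilted away from the kernel of $\G$, and this contributes $96\tau$ to $\ip{\G}{\X}$.

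The tilt is too small for the away test to notice, since $\q^\top\G\q=48\sigma\eta/x\ll\sigma$. On this plane, the matrix \eqref{eq:M} at scale $s$ equals $\sigma^2(96-16x/s)\w\w^\top$ if $s\leq x$, and is negative semidefinite if $s>x$. So \eqref{eq:test} detects the tilt only when $x/2\leq s\leq x$. Since $x$ may be any eigenvalue well above $\eta$, no single scale serves for all of them.

The second term of \eqref{eq:M} is the price of rotating into directions in which $\G$ is large. In \cite{garber2026linear} this price is bounded afterwards by $\widetilde G$. Including it in the eigenvector problem is what removes $\widetilde G$ from our rate.

\section{Convergence Rate Analysis}\label{sec:analysis}

Let $h_t:=f(\X_t)-f^*$. The \emph{cost} of an iteration is $1$ in mode $0$. In mode $1$ it is the number of eigenvectors that the iteration computes. Let $T_t$ be the total cost of iterations $1,\dots,t$. The two exact eigenvector computations of the initialization are not included.

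\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, in either mode $p\in\{0,1\}$, the iterates of Algorithm \ref{alg:main} satisfy
\begin{align}\label{eq:sublinear}
h_t\leq\frac{C\beta}{T_t}\qquad\forall t\geq1.
\end{align}
If Assumption \ref{ass:qg} holds, then
\begin{align}\label{eq:linear}
h_t\leq\frac{C\beta}{T_t}\exp\left(-\frac{T_t}{CK^p(r^*+\beta/\alpha)}\right)\qquad\forall t\geq1.
\end{align}
\end{theorem}

Thus, for $\epsilon\leq\beta/2$, error $\epsilon$ is reached after $O(N\log(\beta/\epsilon))$ iterations in mode $0$, and after $O(KN\log(\beta/\epsilon))$ eigenvector computations in mode $1$. We have not tried to optimize $C$.

\begin{corollary}\label{cor:compare}
Let \eqref{eq:smooth} and \eqref{eq:qg} hold in a unitarily invariant norm with constants $\hat\beta,\hat\alpha$. Then \eqref{eq:linear} holds with $N=r^*(1+\kappa^2\hat\beta D^2/\hat\alpha)$. If also all solutions have the same rank, then
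\begin{align*}
KN\leq2\max\left\{1,~\min\Big\{r^*,\,2+\log_2\frac{1}{\lambda^*}\Big\}\frac{r^*\kappa^2\hat\beta D^2}{\hat\alpha}\right\}.
\end{align*}
\end{corollary}

\begin{proof}
The first claim is Lemma \ref{lem:norms}(i). For the second, if $r^*=1$ then $KN=1+\beta/\alpha$. If $r^*\geq2$, use Lemma \ref{lem:norms}(ii) and the two bounds on $K$ from Section \ref{sec:intro}.
\end{proof}

Since $r^*\leq1/\lambda^*$, this bound is at most a constant times \eqref{eq:garber}. The factor $1/\lambda^*$ has become at most its logarithm, and $\widetilde G$ is gone. The prefactor in \eqref{eq:linear} is $\beta/T_t$, whereas in \cite{garber2026linear} it is the initial error.

\begin{remark}[sharpness]
Take the classical example $f(\X)=\frac12\norm{\X-\I/n}_F^2$ \cite{jaggi2011} with $n$ even. Here $\beta=1$, $\alpha=1/n$, $K=1$ and $N=2n$. Every feasible point of rank at most $t$ has error at least $\frac12(\frac1t-\frac1n)$, which equals $\beta/(4t)$ at $t=n/2$. So no method whose $t$-th iterate has rank at most $t$ can satisfy \eqref{eq:intro-rate} with $N$ replaced by a function that is $o(N)$. We do not know whether the factor $K$ in mode $1$ is necessary.
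\end{remark}

\begin{remark}[H\"olderian growth]
The proof of the bound on $h_t$ uses \eqref{eq:qg} only at $\X_1,\dots,\X_t$. Suppose instead that $\dist(\X,\mX^*)\leq c\,(f(\X)-f^*)^{\vartheta}$ for some $\vartheta\in(0,\frac12]$. All iterates with error at least $\epsilon$ then satisfy \eqref{eq:qg} with $2/\alpha=c^2\epsilon^{2\vartheta-1}$. Hence mode $0$ reaches error $\epsilon$ in $O((r^*+\beta c^2\epsilon^{2\vartheta-1})\log(\beta/\epsilon))$ iterations.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

The argument has four parts.
\begin{itemize}
\item Lemmas \ref{lem:fw} and \ref{lem:pw} show that every trial point is accepted once $L\geq8\beta$. Lemma \ref{lem:L} concludes that $L$ stays bounded.
\item Lemma \ref{lem:dual} shows that if the test \eqref{eq:test} fails at several scales, then $\G$ is close in spectral norm to one positive semidefinite matrix that is nearly complementary to $\X$ at all of these scales.
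\item Lemma \ref{lem:certificate} deduces that the error is $O(K^pN\tau)$ whenever no trial point is found.
\item The theorem follows by adding up costs between consecutive parameter updates.
\end{itemize}

\begin{lemma}[Frank-Wolfe and away steps]\label{lem:fw}
If $L\geq8\beta$, the trial points \eqref{eq:fw} and \eqref{eq:away} satisfy $f(\Y)\leq f(\X)-\delta$.
\end{lemma}

\begin{proof}
In both cases $\Y=\X+\zeta\D$ with $0<\zeta\leq\eta$, $\ip{\nabla}{\D}\leq-\sigma$ and $\norm{\D}_1\leq2$. Also $2\beta\eta=4\beta\sigma/L\leq\sigma/2$. By \eqref{eq:smooth},
\begin{align*}
f(\X)-f(\Y)\geq\zeta\sigma-2\beta\zeta^2\geq\zeta\sigma/2.
\end{align*}
The last quantity is nonnegative. Except in a drop step we have $\zeta=\eta$, and then it equals $\tau$.
\end{proof}

\begin{lemma}[pairwise step]\label{lem:pw}
If $L\geq8\beta$, the trial point \eqref{eq:pw} satisfies $f(\Y)\leq f(\X)-\omega_j\tau$.
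\end{lemma}

\begin{proof}
Write $g:=\w^\top\G\w\geq0$ and $c:=\u^\top\G\u$. By \eqref{eq:G} we have $0\leq c\leq4\sigma$, and by the definition of $\u$ we have $\u^\top\G\w=\xi$. The test \eqref{eq:test} reads
\begin{align*}
\xi^2\geq64\omega_j\sigma^2+\frac{16\omega_j\tau}{s_j}g.
\end{align*}
Since $\gamma\geq s_j$, it implies $c\leq\xi/2$ and $\theta g\leq\xi/2$. Therefore
\begin{align*}
\norm{\u-\theta\w}_2^2\,(\u^\top\G\u-\v^\top\G\v)
&=2\theta(\xi-c\,\u^\top\w)+\theta^2(c-g)\\
&\geq\theta\xi-\theta^2g\geq\theta\xi/2.
\end{align*}
As $\theta\leq1/2$, we have $\norm{\u-\theta\w}_2^2\leq9/4$. Since $\Y-\X$ is traceless,
\begin{align*}
\ip{\nabla}{\X-\Y}=\gamma(\u^\top\G\u-\v^\top\G\v)\geq\frac29\gamma\theta\xi=\frac{16}{9}\omega_j\tau.
\end{align*}

The norm $\norm{\v\v^\top-\u\u^\top}_1$ is twice the distance from $\u$ to the line spanned by $\v$. That line contains $\u-\theta\w$, so the norm is at most $2\theta$. Hence
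\begin{align*}
\frac\beta2\norm{\Y-\X}_1^2\leq2\beta\gamma^2\theta^2=\frac{128\beta\omega_j^2\tau^2}{\xi^2}\leq\frac{2\beta\omega_j\tau}{L}\leq\frac{\omega_j\tau}{4}.
\end{align*}
The claim follows from \eqref{eq:smooth}, because $\frac{16}9-\frac14>1$.
\end{proof}

\begin{lemma}[bound on the smoothness estimate]\label{lem:L}
We have $h_1\leq\tau_1$, and $L_t\leq16\beta$ for all $t$.
\end{lemma}

\begin{proof}
Convexity gives $h_1\leq\tau_1$. The point $\X_1$ minimizes $\ip{\nabla f(\X_0)}{\cdot}$ over $\mS^n$, so \eqref{eq:smooth} and convexity give $h_1\leq2\beta$. Applying \eqref{eq:smooth} to a full Frank-Wolfe step from $\X_1$ gives $f^*\leq f(\X_1)-\tau_1+2\beta$. Thus $\tau_1\leq4\beta$ and $L_1\leq16\beta$. By Lemmas \ref{lem:fw} and \ref{lem:pw}, $L$ is doubled only when $L<8\beta$.
\end{proof}

The next statement is a finite-dimensional form of Arveson's distance formula \cite{arveson1975}. Appendix \ref{app:completion} derives it from Parrott's theorem. What matters for us is that the bound does not grow with $J$.

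\begin{lemma}[completion]\label{lem:completion}
Let $\P_1\preceq\dots\preceq\P_J$ and $\Q_1\succeq\dots\succeq\Q_J$ be orthogonal projections on $\reals^n$. Let $\G\in\reals^{n\times n}$ satisfy $\norm{\P_j\G\Q_j}_2\leq\nu$ for all $j$. Then there is $\Z\in\reals^{n\times n}$ with $\norm{\Z}_2\leq\nu$ and $\P_j(\G-\Z)\Q_j=\mathbf{0}$ for all $j$.
\end{lemma}

\begin{lemma}[a nearly complementary matrix]\label{lem:dual}
Let $\X\in\mS^n$, $\G\succeq0$ and $a,b>0$. Let $\Sigma$ be a set of scales of $\X$ such that
\begin{align}\label{eq:failed}
\G\P_s\G\preceq a\I+\frac bs\G\qquad\forall s\in\Sigma.
\end{align}
Then there is $\G'\succeq0$ with $\norm{\G-\G'}_2\leq3\sqrt{2a}$ such that $x\,\q^\top\G'\q\leq16b$ for every unit eigenvector $\q$ of $\X$ whose eigenvalue $x$ has its scale in $\Sigma$.
\end{lemma}

\begin{proof}
If $\Sigma$ is empty, take $\G'=\G$. Otherwise put $\nu:=\sqrt{2a}$. For $s\in\Sigma$, let $\Q_s$ be the projection onto the span of the eigenvectors of $\G$ with eigenvalue at most $as/b$. By \eqref{eq:failed},
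\begin{align*}
\norm{\P_s\G\Q_s}_2^2=\norm{\Q_s\G\P_s\G\Q_s}_2\leq a+\frac bs\cdot\frac{as}{b}=\nu^2.
\end{align*}
As $s$ decreases, $\P_s$ increases and $\Q_s$ decreases. So Lemma \ref{lem:completion} gives $\Z$ with $\norm{\Z}_2\leq\nu$ and $\P_s(\G-\Z)\Q_s=\mathbf{0}$ for all $s\in\Sigma$.

Let $\R$ be the projection onto the span of the eigenvectors of $\G$ with eigenvalue greater than $\nu$. Let $\F:=(\G\R)^\dagger$, so that $\F\G=\G\F=\R$ and $0\preceq\F\preceq\I/\nu$. Define
\begin{align*}
\G':=(\G-\Z)\F(\G-\Z)^\top\succeq0.
\end{align*}
Expanding the product gives
\begin{align*}
\G-\G'=\big(\G(\I-\R)-\Z\F\Z^\top\big)+\Z\R+\R\Z^\top.
\end{align*}
Both $\G(\I-\R)$ and $\Z\F\Z^\top$ lie between $0$ and $\nu\I$, so their difference has norm at most $\nu$. Hence $\norm{\G-\G'}_2\leq3\nu$.

Now let $\q$ be a unit eigenvector of $\X$ with eigenvalue $x\in[s,2s)$, where $s\in\Sigma$. Then $\P_s\q=\q$, and so $\Q_s(\G-\Z)^\top\q=\mathbf{0}$. With $\W:=\F^{1/2}(\I-\Q_s)$ we get
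\begin{align*}
\q^\top\G'\q=\norm{\W(\G-\Z)^\top\q}_2^2.
\end{align*}
The matrix $\W$ is a function of $\G$, and it satisfies $\W^2\preceq\frac{b}{as}\I$ and $\W\G\W\preceq\I$. Using \eqref{eq:failed} again,
\begin{align*}
\norm{\W\G\q}_2^2\leq\norm{\W\G\P_s\G\W}_2\leq\frac{2b}{s},\qquad
\norm{\W\Z^\top\q}_2^2\leq\frac{b}{as}\nu^2=\frac{2b}{s}.
\end{align*}
Thus $\q^\top\G'\q\leq8b/s$. Since $x<2s$, the proof is complete.
\end{proof}

The following lemma takes the place of the factor-distance estimate in \cite{garber2026linear}, which is where $\lambda^*$ and the common rank enter that analysis.

\begin{lemma}[certificate]\label{lem:certificate}
Suppose that an iteration finds no trial point. Let $h:=f(\X)-f^*$, $d:=\dist(\X,\mX^*)$ and $\omega:=(3K)^p$. Then $h\leq2\sigma$, and
\begin{align}\label{eq:certificate}
h\leq204\sqrt\omega\,\sigma d+464\,\omega r^*\tau.
\end{align}
If Assumption \ref{ass:qg} holds, then $h\leq4\cdot10^6K^pN\tau$.
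\end{lemma}

\begin{proof}
Let $\X^*$ be a solution nearest to $\X$. By convexity and $\trace(\X-\X^*)=0$,
\begin{align}\label{eq:convexity}
h\leq\ip{\G}{\X-\X^*}.
\end{align}
Together with \eqref{eq:G} this gives $h\leq2\sigma$.

\emph{Splitting the iterate.} Write $\X=\sum_ix_i\q_i\q_i^\top$ with $x_i=\lambda_i(\X)$ and orthonormal $\q_i$, and let $x_i^*=\lambda_i(\X^*)$. Mirsky's inequality \cite{mirsky1960} states that
\begin{align}\label{eq:mirsky}
\sum_i|x_i-x_i^*|\leq\norm{\X-\X^*}_1=d.
\end{align}
Let $I$ be the set of indices $i$ that satisfy all three of the following conditions:
\begin{center}
(a) $i\leq r^*$;\qquad(b) $x_i\geq2\sqrt\omega\,\eta$;\qquad(c) $x_i$ has scale $s_j$ with $j\leq3K$.
\end{center}
Put $\H:=\sum_{i\in I}x_i\q_i\q_i^\top$, $\E:=\X-\H\succeq0$ and $e:=\trace(\E)$.

The eigenvalues that violate (a) sum to at most $d$, by \eqref{eq:mirsky}. Those that satisfy (a) and violate (b) sum to at most $2r^*\sqrt\omega\,\eta$.

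For (c), consider the set of all numbers $s/2$, $s$ and $2s$ with $s$ a scale of $\X^*$. It has at most $3K$ elements. If $x_i>0$ has its scale outside this set, then $x_i\notin[x_i^*/2,2x_i^*]$, and hence $x_i\leq2|x_i-x_i^*|$. So the scales of $\X$ outside this set have total mass at most $2d$. The list $s_1,s_2,\dots$ is sorted by mass, so the scales $s_j$ with $j>3K$ also have total mass at most $2d$. Altogether,
\begin{align}\label{eq:tail}
e\leq3d+2r^*\sqrt\omega\,\eta.
\end{align}

\emph{Using the failed tests.} Let $i\in I$ and let $s_j$ be the scale of $x_i$. Then $\omega_j\leq\omega$ and $s_j>x_i/2\geq\sqrt{\omega_j}\,\eta$. So the index $j$ was tested, and the test failed. Consequently $\lambda_1(\M_j)<128\omega_j\sigma^2$. Since $\G\succeq0$, condition \eqref{eq:failed} holds for the scales of all $x_i$, $i\in I$, with $a=128\omega\sigma^2$ and $b=16\omega\tau$. As $|I|\leq r^*$, Lemma \ref{lem:dual} gives $\G'\succeq0$ with
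\begin{align*}
\norm{\G-\G'}_2\leq48\sqrt\omega\,\sigma,\qquad\ip{\G'}{\H}\leq256\,\omega r^*\tau.
\end{align*}

\emph{Combining the estimates.} We have $\ip{\G}{\E}\leq4\sigma e$ by \eqref{eq:G}. Also $\norm{\H-\X^*}_1\leq d+e$ and $\ip{\G'}{\X^*}\geq0$. So \eqref{eq:convexity} gives
\begin{align*}
h&\leq\ip{\G}{\E}+\ip{\G-\G'}{\H-\X^*}+\ip{\G'}{\H}-\ip{\G'}{\X^*}\\
&\leq48\sqrt\omega\,\sigma d+52\sqrt\omega\,\sigma e+256\,\omega r^*\tau.
\end{align*}
Substituting \eqref{eq:tail} and $\sigma\eta=2\tau$ yields \eqref{eq:certificate}.

Under Assumption \ref{ass:qg} we have $d\leq\sqrt{2h/\alpha}$, and so
\begin{align*}
204\sqrt\omega\,\sigma d\leq\frac h2+\frac{204^2\omega\sigma^2}{\alpha}.
\end{align*}
Using $\sigma^2=L\tau\leq16\beta\tau$ and $\omega\leq3K^p$, we conclude that
\begin{align*}
h\leq\left(32\cdot204^2\,\frac\beta\alpha+928\,r^*\right)\omega\tau\leq4\cdot10^6K^pN\tau.\tag*{\qedhere}
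\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda:=K^pN\geq1$ if Assumption \ref{ass:qg} holds, and $\Lambda:=\infty$ otherwise. This lets us prove both bounds at once.

The sequence $h_t$ is nonincreasing. An iteration that accepts no point halves $\tau$ or doubles $L$, and in both cases divides $\eta=2\sqrt{\tau/L}$ by $\sqrt2$. For $k\geq0$, \emph{epoch} $k$ is the set of iterations with $\eta=2^{-k/2}$. Only its last iteration can fail to accept a point. Within it $\tau$ has a constant value $\tau_{(k)}$, and Lemma \ref{lem:L} gives $\tau_{(k)}=L\eta^2/4\leq4\beta2^{-k}$. Put $m_k:=\min\{2^{k/2},\Lambda\}$ and $C_0:=8\cdot10^6$.

\emph{The error in an epoch.} We claim that every iteration $t$ of epoch $k$ satisfies
\begin{align}\label{eq:invariant}
h_t\leq C_0m_k\tau_{(k)}\leq4C_0\beta m_k2^{-k}.
\end{align}
For $k=0$ this follows from $h_1\leq\tau_1$. If epoch $k-1$ ended by doubling $L$, then $\tau_{(k)}=\tau_{(k-1)}$ and $m_k\geq m_{k-1}$, so the claim carries over. If it ended by halving $\tau$, we apply Lemma \ref{lem:certificate} to its last iteration. There $2\sigma=4\tau/\eta$, so $h_t\leq8\cdot2^{k/2}\tau_{(k)}$. The lemma also gives $h_t\leq C_0\Lambda\tau_{(k)}$. This proves \eqref{eq:invariant}.

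\emph{The cost of an epoch.} An accepted Frank-Wolfe or non-drop away step costs at most $2$ and has $\delta=\tau$. An accepted pairwise step found at index $j$ has $\delta=j^p\tau$. It costs $1$ in mode $0$, and at most $2+j\leq3j$ in mode $1$. So every accepted non-drop step costs at most $3\delta/\tau$ and decreases $f$ by at least $\delta$. By \eqref{eq:invariant}, epoch $k$ contains at most $C_0m_k$ such steps, and their total cost is at most $3C_0m_k$.

Drop steps are counted as usual \cite{lacoste2015,garber2026linear}. Since $\rank(\X_1)=1$, Lemma \ref{lem:feasible} shows that at any time there have been no more accepted drop steps than accepted Frank-Wolfe steps. Each costs at most $2$. So the accepted drop steps in epochs $0,\dots,k$ cost at most $2C_0\sum_{i\leq k}m_i$.

The last iteration of epoch $k$ costs at most $2+J$, where $J$ is the number of scales of the iterate that are at least $\eta$. Clearly $J\leq1+k/2\leq1+2^{k/2}$. Suppose now that Assumption \ref{ass:qg} holds, and let $d$ be the distance from the iterate to $\mX^*$. By \eqref{eq:mirsky}, at most $r^*$ eigenvalues of the iterate exceed $d$. Also, at most $1+d/\eta$ powers of two lie in $[\eta,d]$. By \eqref{eq:qg} and \eqref{eq:invariant},
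\begin{align*}
\frac{d^2}{\eta^2}\leq8C_0\frac\beta\alpha m_k\leq8C_0\Lambda^2.
\end{align*}
Hence $J\leq r^*+1+\sqrt{8C_0}\,\Lambda=O(\Lambda)$. In all cases, then, $2+J=O(m_k)$.

It follows that, for a universal constant $C_1$, every iteration $t$ of epoch $k$ satisfies
\begin{align}\label{eq:cost}
T_t\leq C_1\sum_{i=0}^km_i.
\end{align}

\emph{Eliminating $k$.} Suppose first that $2^{k/2}\leq\Lambda$. Then \eqref{eq:cost} gives $T_t\leq4C_12^{k/2}$, and \eqref{eq:invariant} gives $h_t\leq4C_0\beta2^{-k/2}$. So $h_tT_t\leq16C_0C_1\beta$ and $T_t\leq4C_1\Lambda$. This proves \eqref{eq:sublinear} when $\Lambda=\infty$. When $\Lambda$ is finite it proves \eqref{eq:linear} in this case, because the exponential factor is bounded below by a constant.

Suppose next that $y:=\Lambda2^{-k/2}<1$. In \eqref{eq:cost}, the terms with $2^{i/2}\leq\Lambda$ sum to at most $4\Lambda$. There are at most $1+2\log_2(1/y)$ other terms, each equal to $\Lambda$. Thus
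\begin{align*}
T_t\leq C_1\Lambda\left(5+3\ln\frac1y\right),\qquad h_t\leq\frac{4C_0\beta y^2}{\Lambda}.
\end{align*}
Since $y(5+3\ln(1/y))\leq5$ on $(0,1]$, we get $h_tT_t\leq20C_0C_1\beta y$. The bound on $T_t$ can be rewritten as $y\leq\exp(5/3-T_t/(3C_1\Lambda))$. These two inequalities give \eqref{eq:linear}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:completion}}\label{app:completion}

Parrott's theorem \cite{parrott1978} states the following. If $\A,\B,\C$ are matrices of compatible sizes with
\begin{align*}
\left\Vert\begin{pmatrix}\A&\B\end{pmatrix}\right\Vert_2\leq\nu,\qquad
\left\Vert\begin{pmatrix}\A\\\C\end{pmatrix}\right\Vert_2\leq\nu,
\end{align*}
then some $\D$ satisfies $\left\Vert\left(\begin{smallmatrix}\A&\B\\\C&\D\end{smallmatrix}\right)\right\Vert_2\leq\nu$. For real data $\D$ can be taken real, since passing to real parts does not increase the spectral norm.

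\begin{proof}[Proof of Lemma \ref{lem:completion}]
We construct by induction matrices $\Z_j=\P_j\Z_j$ with $\norm{\Z_j}_2\leq\nu$ and $\P_i(\G-\Z_j)\Q_i=\mathbf{0}$ for all $i\leq j$. Start with $\Z_1=\P_1\G\Q_1$.

Given $\Z_j$, consider maps from $\im(\Q_{j+1})\oplus\mathrm{Ker}(\Q_{j+1})$ to $\im(\P_j)\oplus\im(\P_{j+1}-\P_j)$ with block form
\begin{align*}
\begin{pmatrix}\Z_j\Q_{j+1}&\Z_j(\I-\Q_{j+1})\\(\P_{j+1}-\P_j)\G\Q_{j+1}&\D\end{pmatrix}.
\end{align*}
The first block row is $\Z_j$, which has norm at most $\nu$. Since $\Q_{j+1}=\Q_j\Q_{j+1}$, the induction hypothesis gives $\Z_j\Q_{j+1}=\P_j\G\Q_{j+1}$. So the first block column is $\P_{j+1}\G\Q_{j+1}$, which also has norm at most $\nu$.

Choose $\D$ by Parrott's theorem, and let $\Z_{j+1}$ be the resulting map. It has norm at most $\nu$, and it satisfies $\P_j\Z_{j+1}=\Z_j$ and $\Z_{j+1}\Q_{j+1}=\P_{j+1}\G\Q_{j+1}$. This completes the induction, and we take $\Z=\Z_J$.
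\end{proof}

\end{document}
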